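# Lifetime of the metastable polaron Fermi sea and many-polaron decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate at which the metastable normal phase of a strongly polarised Fermi gas decays. This phase was previously identified from the stability of individual polarons, with decays of several polarons neglected. We first show that such decays are allowed throughout the region of metastability, the leading one being the conversion of a finite number $N_c\ge2$ of polarons into a bound cluster. For a dilute polaron sea with Fermi momentum $p_F$ we then find a decay rate proportional to $p_F^{\theta}$. The exponent is an integer, equal to twice the ground state energy of $N_c$ identical fermions in a harmonic trap of unit frequency. It diverges as the inverse fourth power of the distance from the phase separation point. We also obtain the temperature dependence of the rate, a controlled expression for $N_c$ at a narrow Feshbach resonance, and the modified exponent near the polaron–molecule crossing. Finally, we show that a moving polaron decays into a molecule with threshold exponent $7/2$, rather than the $9/2$ given previously, and we find the growth rate of the instability that ends the metastable region.

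## 1. Introduction

Experiments on spin polarised Fermi gases have measured the energy and mass of the Fermi polaron [1, 2], followed its conversion into a molecule [3], and recently probed it at finite momentum [4]. For equal masses and a broad resonance, the ground state of one impurity changes from a polaron to a molecule at $1/k_Fa\simeq0.88$ [5]. A gas of impurities, however dilute, phase separates already at $1/k_Fa\simeq0.73$ [6].

Sadeghzadeh *et al* [7] proposed that a Fermi sea of polarons survives between these two points as a metastable state, until its Fermi momentum reaches the threshold for a single polaron to become a molecule. They explicitly neglected decays of several polarons, so their theory gives no lifetime for this state. Related work has addressed single impurity widths [8–10], the equilibrium phase diagram [11] and the mean-field spinodals [12]. Semiclassical theories of quantum nucleation [13–15] describe macroscopic droplets. They do not cover the dilute limit, in which the nucleus is much smaller than the distance between polarons. To our knowledge the decay rate of the polaron sea has not been calculated.

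The closest earlier result is that of Son, Stephanov and Yee [16], who showed that the width of an $N$-particle resonance in vacuum vanishes with an exponent set by the energy of $N$ particles in a harmonic trap. Their result builds on few-body threshold laws [17] and on the relation between trap energies and scaling dimensions [18]. We borrow their antisymmetric vertex. Our problem is the reverse reaction, fed by a degenerate gas and taking place inside a second, gapless Fermi sea.

Firstly, we find the thresholds for many-polaron decay and show that one such channel is always open in the metastable region. We then calculate the decay rate of the dilute sea, which is our main result, equations (10) and (12). Finally, we turn to the neighbourhood of the polaron–molecule crossing. There we correct the single polaron rate of [7], obtain the growth rate of the instability, and find when the experiment proposed in [7] can resolve its threshold.

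## 2. Background

Both species have mass $m$, and $\hbar=k_B=1$. The majority atoms form an ideal gas with density $n_\uparrow$, Fermi momentum $k_F$, Fermi energy $\epsilon_F$ and dispersion $\xi_k=k^2/2m-\epsilon_F$. Energies are eigenvalues of $H-\epsilon_FN_\uparrow$, measured from the unperturbed sea. The polaron and the molecule have energies $E_P+p^2/2m^*$ and $E_M+Q^2/2M^*$, and $\Delta E=E_P-E_M$.

The polaron sea has density $n_\downarrow=p_F^3/6\pi^2$, Fermi energy $\epsilon_{F\downarrow}=p_F^2/2m^*$ and chemical potential $\mu_\downarrow\simeq E_P+\epsilon_{F\downarrow}$. Our small parameter is $\lambda=p_F/k_F$. The temperature is zero unless stated otherwise. We write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$ and $x_+=\max(x,0)$.

We make three assumptions.

1. At low momentum the polaron and the molecule are quasiparticles with positive masses, and a dilute polaron gas is a Fermi liquid, as in [7, 8].
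2. Phase separation sets in before the crossing, as found in [6], and the interface has a positive tension. We verify this for a narrow resonance in section 4.3.
3. Nothing is fine-tuned. No few-impurity state lies exactly at a threshold, and amplitudes allowed by symmetry are not accidentally zero. If such an amplitude does vanish, the rates below are upper bounds.

Our derivations are those of low-energy effective field theory. They hold to all orders in the interaction as $\lambda\to0$, but they are not mathematical theorems about the microscopic Hamiltonian.

## 3. Decay processes and thresholds

### 3.1. Single polaron decay

The processes considered in [7] are:

- A. *Polaron → Molecule + hole*
- B. *Polaron → Molecule + 2 holes + particle*
- C. *Polaron$(p)$ → Polaron$(p'<p)$ + hole + particle*

Near the crossing, process A needs an impurity momentum of order $k_F$, and in a polaron sea process C is Pauli blocked. For $\Delta E<0$, process B opens when $p_F$ exceeds

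$$P^B_{Th}=\sqrt{-2m^*\Delta E}. \tag{1}$$

This is the boundary of the metastable region given in [7]. As $p_F\to0$ that region becomes the window $0.73<1/k_Fa<0.88$.

### 3.2. Many-polaron decay

We add the process

- D. *$N$ polarons → $N$-impurity cluster + majority excitations.*

Let $E_N$ be the lowest energy of $N$ impurities in an infinite majority sea. Two groups of impurities can be placed far apart, so $E_{N+N'}\le E_N+E_{N'}$. Fekete's lemma for subadditive sequences then gives

$$\lim_{N\to\infty}\frac{E_N}{N}=\inf_N\frac{E_N}{N}\equiv\mu_c . \tag{2}$$

The number $\mu_c$ is the minority chemical potential at which the fully polarised gas stops being the ground state. Indeed, for $\mu_\downarrow\le\mu_c$ we have $E_N-N\mu_\downarrow\ge0$ for every $N$. For $\mu_\downarrow>\mu_c$ this quantity is negative for some $N$, and a dilute gas of such groups lowers the grand potential.

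Below $1/k_Fa\simeq0.73$ the impurities enter as polarons, and $\mu_c=E_P$. Above it they enter as a dense superfluid, and $\mu_c<E_P$. The metastable window is therefore $\mu_c<E_P<E_M$. By (2), everywhere in this window the integer

$$N_c=\min\{N:\ E_N<NE_P\} \tag{3}$$

is finite, and it is at least 2 because $E_1=E_P$. The state of energy $E_{N_c}$ is a bound cluster, since any way of splitting it has energy at least $N_cE_P$.

Each polaron removed from the sea supplies an energy of at most $\mu_\downarrow$, while majority particle–hole pairs can absorb any momentum at no energy cost. To leading order in the polaron density, a cluster of $N$ impurities with energy $\mathcal E$ can therefore form when $p_F$ exceeds

$$P^{D}_{Th}=\sqrt{2m^*\,(\mathcal E/N-E_P)_+}. \tag{4}$$

Equation (1) is the case $N=1$. For $N=N_c$ the threshold is zero, so the polaron sea has a decay channel at every density. For $N<N_c$ all channels are closed at sufficiently low density.

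Close to the phase separation point the relevant clusters are large. Let $n_S$ be the minority density of the superfluid and $\sigma$ its surface tension. Then $E_N\simeq N\mu_c+(36\pi)^{1/3}\sigma(N/n_S)^{2/3}$, and

$$N_c\simeq\frac{36\pi\sigma^3}{n_S^2\,(E_P-\mu_c)^3}. \tag{5}$$

## 4. Lifetime of polaron gas

We calculate the rate $\mathcal R$ per unit volume at which clusters appear. A sample of volume $V$ then remains free of clusters for a time $1/\mathcal RV$. We do not treat their subsequent growth.

### 4.1. Low-energy theory

Fix the interaction strength inside the window. Choose a cutoff $\Lambda$, independent of $p_F$, such that $N_c\Lambda^2/2m^*$ is small compared with $\epsilon_F$, with the energy release $N_cE_P-E_{N_c}$, and with the gaps of the closed channels, including $E_M-E_P$. We keep polarons with $p<\Lambda$, described by a field $\psi$, and majority excitations with $|\xi|<\Lambda^2/2m^*$. Everything else is eliminated.

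An eliminated state is either off shell by a finite energy, or contains a cluster formed with a finite energy release. In both cases its contribution is smooth in the small external energies and momenta, and can be expanded in local operators. States of the second kind give an anti-Hermitian term, and the reaction rate is its expectation value [19]:

$$H_{\rm eff}=H_{\rm h}-\frac i2\int d^3r\sum_{ab}K_{ab}\,O_a^\dagger O_b,\qquad \mathcal R=\sum_{ab}K_{ab}\langle O_a^\dagger O_b\rangle . \tag{6}$$

Here $H_{\rm h}$ is Hermitian. By the optical theorem $K$ is a sum over final states of products of amplitudes, so it is positive semidefinite. It contains the interaction to all orders and does not depend on $p_F$. The number of impurities is conserved and no channel with fewer than $N_c$ of them is open, so every $O_a$ annihilates at least $N_c$ polarons.

Since the majority sea is gapless, we must check that it does not change the scaling of (6). Count momenta as $\lambda$ and energies as $\lambda^2$, so that a space-time volume counts as $\lambda^{-5}$. Consider a vertex with $F$ majority legs whose impurity part has dimension $D$, with $3/2$ for each field and 1 for each gradient. For $F=0$ it gives corrections of relative order $\lambda^{D-5}$.

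For $F>0$ the majority legs carry a total energy $\omega\sim\lambda^2$ and a total momentum $q\sim\lambda$. Their density of states $\rho_F$ is as follows.

- $F=1$ is impossible, because a single leg carries momentum $k_F$.
- For $F=2$, $\rho_2\sim\omega/v_Fq\sim\lambda$, where $v_F=k_F/m$.
- For $F\ge3$, momentum conservation only restricts directions on the Fermi surface. The $F-1$ free energies give $\rho_F\sim\lambda^{2F-2}$.

Apart from renormalising the local vertices, such a vertex first contributes in second order, with the relative weight

$$\lambda^{2D-5}\rho_F . \tag{7}$$

We now apply this to the terms of $H_{\rm h}$. The leading polaron–majority coupling has $D=3$ and $F=2$, and so has weight $\lambda^2$. A polaron–polaron contact term would have weight $\lambda$, but it vanishes for identical fermions. The same cancellation removes the constant part of the induced interaction. The $p$-wave term has $D=8$ and weight $\lambda^3$.

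A majority loop joining $\ell\ge3$ density vertices is at most of order $\lambda^{2-\ell}$, since it has $\ell$ propagators of order $1/v_Fq$ and a loop measure $\lambda^2$. It induces an $\ell$-body term of weight $\lambda^{3\ell-5}\lambda^{2-\ell}=\lambda^{2\ell-3}$. Further legs or gradients raise these powers.

All interactions are thus irrelevant. Their ultraviolet parts renormalise $K$, but cannot generate an absorptive operator with fewer than $N_c$ polaron annihilators. Majority fields inside $O_a$ likewise either renormalise $K$ or add powers of $\lambda$. We may therefore evaluate (6) in the ideal polaron gas, keeping only the operators of lowest dimension. The relative error is of order $\lambda^2$, up to logarithms.

### 4.2. Decay rate

The functions $u_\nu(\mathbf p)=p^{s}Y_{\ell\ell_z}(\hat{\mathbf p})$, with $\nu=(r,\ell,\ell_z)$ and $s=2r+\ell$, form a basis of the polynomials in $\mathbf p$. There are $(s+1)(s+2)/2$ of degree $s$, as for the shells of a harmonic oscillator. Every local product of $N$ polaron fields is a combination of the operators

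$$O_S=\prod_{\nu\in S}\int_{\mathbf p}u_\nu(\mathbf p)\,\psi_{\mathbf p}. \tag{8}$$

The $N$ labels in $S$ must be distinct, because the factors anticommute. The total degree is therefore smallest when the shells are filled in order. If shell $s$ is the last to be occupied, this smallest degree is

$$d_N=sN-\frac{s(s+1)(s+2)(s+3)}{24},\qquad \binom{s+2}{3}\le N\le\binom{s+3}{3}. \tag{9}$$

Call such a set $S$ minimal. Operators with more gradients or more fields have a higher dimension, so only minimal sets with $N=N_c$ contribute at leading order. Their coefficients are not forced to vanish by symmetry, since the outgoing majority excitations can carry any angular momentum and parity.

Let the polarons have an isotropic distribution $f(p)$. Wick's theorem gives

$$\langle O_S^\dagger O_{S'}\rangle=\det_{\nu\in S,\ \nu'\in S'}\int_{\mathbf p}f\,u_\nu^*u_{\nu'} .$$

In each $u_\nu$, replace $p^{2r}$ by the monic polynomial $\pi_{r\ell}(p^2)$ of degree $r$ that is orthogonal with the weight $p^{2\ell+2}f(p)$. This adds to $u_\nu$ only functions from lower shells. For a minimal set these already occur in (8), so $O_S$ is unchanged. The new functions are mutually orthogonal. The determinant therefore vanishes for $S\ne S'$ and factorises for $S=S'$:

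$$\mathcal R=\sum_{S\ {\rm minimal}}K_{SS}\prod_{\nu\in S}h_{r\ell},\qquad h_{r\ell}=\int_0^\infty\frac{dp}{(2\pi)^3}\,p^{2\ell+2}f(p)\,\pi_{r\ell}(p^2)^2 . \tag{10}$$

All terms are non-negative, so they cannot cancel.

At zero temperature $\pi_{r\ell}$ is a Jacobi polynomial in $p^2/p_F^2$, and its standard norm gives

$$h_{r\ell}=\frac{p_F^{2s+3}}{(2\pi)^3(2s+3)}\left[\frac{r!\,\Gamma(r+\ell+\frac32)}{\Gamma(s+\frac32)}\right]^2 . \tag{11}$$

Multiplying over $S$, we obtain

$$\mathcal R\simeq C\,k_F^3\epsilon_F\left(\frac{p_F}{k_F}\right)^{\theta},\qquad \theta=3N_c+2d_{N_c}, \tag{12}$$

where $C>0$ depends on the interaction strength but not on $p_F$. Some values of the exponent are:

| $N_c$ | 2 | 3 | 4 | 5 | 10 | 20 |
|---|---|---|---|---|---|---|
| $d_{N_c}$ | 1 | 2 | 3 | 5 | 15 | 45 |
| $\theta$ | 8 | 13 | 18 | 25 | 60 | 150 |

The metastable state therefore has a finite lifetime everywhere in the window. The rate per polaron vanishes at least as fast as $n_\downarrow^{5/3}$, which justifies the neglect of many-polaron decay in [7] at sufficiently low density. As the interaction strength is varied, $\theta$ is constant except for a jump whenever $N_c$ changes.

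For large $N$, equation (9) gives $d_N\simeq\frac34(6N)^{1/3}N$. Together with (5) this yields

$$\theta\simeq\frac{324\,\pi^{4/3}\,\sigma^4}{n_S^{8/3}\,(E_P-\mu_c)^4}. \tag{13}$$

Since $E_P-\mu_c$ vanishes linearly at the phase separation point, $\theta$ diverges there as the inverse fourth power of the distance in $1/k_Fa$. The limit $p_F\to0$ is taken first in (13).

Equation (10) also holds at any fixed ratio $T/\epsilon_{F\downarrow}$. In that case $T\sim\lambda^2$, so the power counting is unchanged and thermal activation of the closed channels is exponentially small. For $N_c\le4$ the equation reduces to $\mathcal R\propto n_\downarrow\mathcal K^{N_c-1}$, where $\mathcal K$ is the kinetic energy density of the polarons. For the closed shells $N_c=10,20,35,\dots$ there is a single minimal set. In all these cases one constant fixes the whole dependence on density and temperature. For a Boltzmann gas (10) gives $\mathcal R\propto n_\downarrow^{N_c}T^{d_{N_c}}$, which agrees with the known $T^2$ law for three identical fermions [17].

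### 4.3. Narrow resonance

We have not computed $N_c$ for a broad resonance, where it requires a few-impurity Monte Carlo calculation. It can be found in a controlled way in the two-channel model with atom–molecule coupling $g^2=4\pi/m^2R^*$ and $k_FR^*\gg1$. In this limit the closed-channel field $\phi$ can be treated classically [20].

Near the crossing $E_P$ and $E_M$ are both of order $g^2$. As we shall see, the cluster has a radius of order $1/g$, so the atoms can be treated in the local density approximation. To leading order $N=\int|\phi|^2d^3r$, and

$$E[\phi]-NE_P=\int d^3r\left[\frac{|\nabla\phi|^2}{4m}+(E_M-E_P)|\phi|^2+W(g|\phi|)\right]. \tag{14}$$

Here $W$ is the BCS grand potential at $\mu_\uparrow=\epsilon_F$ and $\mu_\downarrow=0$, less its constant and quadratic terms. The quadratic term is already contained in $E_M$. With $h=\epsilon_F/2$ and $\eta=k^2/2m-h$,

$$W(\Delta)=\int_{k>k_F}\Big(\eta+\frac{\Delta^2}{2\eta}-\sqrt{\eta^2+\Delta^2}\Big)-\int_{k<k_F}\Big(\sqrt{\eta^2+\Delta^2}-h\Big)_+ . \tag{15}$$

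We first show that the metastable window exists. Let $N_F=mk_F/2\pi^2$. For $k>k_F$ the density of states is at most $N_F\sqrt{\eta/h}$, so the first integral lies between 0 and $\int_{k>k_F}\Delta^4/8\eta^3\le N_F\Delta^4/12h^2$. For small $\Delta$ the second integral comes from a layer of width $\Delta^2/2h$ below the Fermi surface, and equals $N_F\Delta^4/8h^2+O(\Delta^5)$. Hence $W<0$ at small $\Delta$, in agreement with the instability of a dilute gas of pairs discussed in [21].

At large $\Delta$, $W$ is positive and grows as $\Delta^{5/2}$. It follows that $W/\Delta^2$ has a negative minimum $-\zeta_0$ at some finite $\Delta_S$. Then $\mu_c=E_M-g^2\zeta_0$, and the window is $0<\zeta<\zeta_0$, where $\zeta=(E_M-E_P)/g^2$. The parameters in (5) are

$$n_S=\frac{\Delta_S^2}{g^2},\qquad \sigma=\frac1{g\sqrt m}\int_0^{\Delta_S}d\Delta\,\sqrt{\zeta_0\Delta^2+W}>0 .$$

Substituting $\phi=\Delta/g$ and $\mathbf r=\mathbf y/g$ removes $g$ from the condition for binding, and gives

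$$N_c=g^{-5}\inf\left\{\int\Delta^2d^3y\ :\ \int\Big[\frac{|\nabla\Delta|^2}{4m}+\zeta\Delta^2+W(\Delta)\Big]d^3y<0\right\}. \tag{16}$$

The infimum is finite throughout the window.

It is also bounded away from zero. Drop the first integral in (15), and in the second use $(x-h)_+\le(x^2-h^2)_+/2h$. With $t=k^2/k_F^2$ this gives

$$W\ge-\tfrac32n_\uparrow\epsilon_F\int_0^1dt\,\sqrt t\,\Big[\frac{\Delta^2}{\epsilon_F^2}-t(1-t)\Big]_+\ge-1.6\,n_\uparrow\epsilon_F\Big(\frac{\Delta}{\epsilon_F}\Big)^{10/3}. \tag{17}$$

The last step uses $(y-c)_+\le\frac35(\frac25)^{2/3}y^{5/3}c^{-2/3}$ and the beta function $B(\frac56,\frac13)\simeq3.26$.

The Hölder and Sobolev inequalities give $\int|\phi|^{10/3}\le N^{2/3}\int|\nabla\phi|^2/S_3$, with $S_3=3(\pi/2)^{4/3}$. Thus (14) can be negative only if $1.6\,n_\uparrow\epsilon_F^{-7/3}g^{10/3}N^{2/3}>S_3/4m$. For $k_FR^*\to\infty$ we conclude that, everywhere in the window,

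$$N_c>0.05\,(k_FR^*)^{5/2},\qquad \theta>0.05\,(k_FR^*)^{10/3}. \tag{18}$$

In this limit the exponent remains large right up to the crossing.

## 5. Decay rates near the critical point and experimental observability

### 5.1. Single quasiparticle decay rates

Bruun and Massignan [8] showed that at zero momentum and small $|\Delta E|$, the polaron decays at the rate $c_P\Delta E^{9/2}$ if $\Delta E>0$, and the molecule at the rate $c_M|\Delta E|^{9/2}$ if $\Delta E<0$. Phase space supplies the power $7/2$, and the antisymmetry of the amplitude supplies one more. The power is different in approximations that omit the exchange diagram [10].

In [7] this law was extended to finite momentum as $\Gamma^B\propto\epsilon^{9/2}$, with $\epsilon=\Delta E+p^2/2m^*$. We now show that this extension misses the term that dominates at threshold. Exchange is fully included.

In process B a polaron $\mathbf p$ produces a molecule $\mathbf Q$, holes $\mathbf q_1,\mathbf q_2$ and a particle $\mathbf k$, with $\mathbf q_1+\mathbf q_2-\mathbf k=\mathbf Q-\mathbf p$. Let $p$ and $Q$ be of order $\lambda$, and $\Delta E$ of order $\lambda^2$. The three majority momenta then lie on the Fermi surface, up to terms of order $\lambda^2$, and form a nearly equilateral triangle.

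Define a frame by $\mathbf e_1\parallel\hat{\mathbf q}_1-\hat{\mathbf q}_2$, $\mathbf e_2\parallel\hat{\mathbf q}_1+\hat{\mathbf q}_2$ and $\mathbf e_3=\mathbf e_1\times\mathbf e_2$. By rotational invariance the amplitude depends only on the components of $\mathbf p$ and $\mathbf Q$ in this frame. Reflection symmetry makes it even in the components along $\mathbf e_3$. Exchanging the holes reverses $\mathbf e_1$ and $\mathbf e_3$ and changes its sign, so it is odd in the components along $\mathbf e_1$. Soft rescattering enters only at order $\lambda^2$, by section 4.1. To first order, therefore,

$$\mathcal A=(\hat{\mathbf q}_1-\hat{\mathbf q}_2)\cdot(\alpha\,\mathbf p+\beta\,\mathbf Q), \tag{19}$$

with two constants $\alpha$ and $\beta$. At threshold $Q\to0$ while $p$ remains finite, so the amplitude does not vanish.

We insert (19) in the golden rule

$$\Gamma^B=\frac{2\pi}{2}\int_{\mathbf q_1,\mathbf q_2,\mathbf k}|\mathcal A|^2\,\delta(\omega+\xi_{q_1}+\xi_{q_2}-\xi_k),\qquad \omega=\epsilon-\frac{Q^2}{2M^*},$$

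where $q_1,q_2<k_F<k$ and the factor $1/2$ accounts for the identical holes. At fixed $\mathbf Q$ there are three factors.

- The energy integrals give $N_F^3\,\omega_+^2/2$.
- The angular average of the momentum delta function is $\int\frac{d^3r}{(2\pi)^3}\big(\frac{\sin k_Fr}{k_Fr}\big)^3=1/8\pi k_F^3$.
- Since $|\hat{\mathbf q}_1-\hat{\mathbf q}_2|^2=3$, the average of $|\mathcal A|^2$ over orientations of the triangle is $|\alpha\mathbf p+\beta\mathbf Q|^2$.

Hence $\Gamma^B=\int_{\mathbf Q}w$, with

$$w(\mathbf p,\mathbf Q)=\frac{m^3}{16\pi^3}\,\omega_+^2\,|\alpha\mathbf p+\beta\mathbf Q|^2 . \tag{20}$$

Using $\int_0^1x^2(1-x^2)^2dx=8/105$ and $\int_0^1x^4(1-x^2)^2dx=8/315$, we find

$$\Gamma^B(p)=\frac{m^3(2M^*)^{3/2}}{420\pi^5}\,\epsilon^{7/2}\Big(|\alpha|^2p^2+\tfrac23|\beta|^2M^*\epsilon\Big). \tag{21}$$

The molecule decays through the Hermitian conjugate vertex. Its rate is given by (21) with $\alpha\leftrightarrow\beta$, $m^*\leftrightarrow M^*$, $p\to Q$ and $\Delta E\to-\Delta E$. At zero momentum both rates reduce to the $9/2$ laws, with $c_P\propto|\beta|^2$ and $c_M\propto|\alpha|^2$. Eliminating $\alpha$ and $\beta$ gives

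$$\Gamma^B(p)=c_P\,\epsilon^{9/2}+3c_M\Big(\frac{M^*}{m^*}\Big)^{3/2}\frac{p^2}{2m^*}\,\epsilon^{7/2}. \tag{22}$$

The finite momentum rate thus contains no new parameter. The result of [7] is the first term, and it would be complete only if $c_M=0$, contrary to [8]. At finite momentum the threshold exponent is $7/2$. For an isolated polaron, process C rounds the threshold over a range $\epsilon\sim p^4/mk_F^2$, which is small compared with $p^2/2m^*$.

For a narrow resonance the constants follow from the two diagrams of order $g^3$:

$$\mathcal A=\frac{8m^2g^3}{|\mathbf p+\mathbf q_1|^2\,|\mathbf Q-\mathbf q_2|^2}-(1\leftrightarrow2).$$

Expanding, we find $\alpha=\beta=-16m^2g^3/k_F^5$, and so

$$\Gamma^B(p)=\frac{4096\sqrt2}{105\pi^2(k_FR^*)^3}\Big(\frac{\epsilon}{\epsilon_F}\Big)^{7/2}\Big(\frac{p^2}{2m}+\frac23\epsilon\Big). \tag{23}$$

We now return to the polaron sea. Let $\delta=\mu_\downarrow-E_M$, with both energies including their mean-field shifts, and take $|\delta|\ll\epsilon_{F\downarrow}$. For $\delta>0$ we integrate (22) over the sea, using $dn_\downarrow/n_\downarrow=3\,d\epsilon/2\epsilon_{F\downarrow}$. The initial rate of molecule production per unit volume is

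$$\mathcal R^B=n_\downarrow\,c_M\,(M^*/m^*)^{3/2}\,\delta^{9/2}. \tag{24}$$

The law of [7] would give $\delta^{11/2}$ instead.

Production of molecules is also Bose stimulated. The occupation of the $Q=0$ state grows at the linear rate $\gamma=\int_{p<p_F}w(\mathbf p,0)$. For $\delta<0$ the conjugate process empties that state, with the same integral taken over $p>p_F$. Both cases are described by

$$\gamma=\frac{m^*m^3|\alpha|^2}{16\pi^3}\,n_\downarrow\delta^3=\frac{105}{16}\,c_M\,\epsilon_{F\downarrow}^{3/2}\,\delta^3 . \tag{25}$$

The boundary found in [7] is therefore a spinodal, at which the pair mode changes from damped to growing. The growth rate is controlled entirely by the term that is missing from the $9/2$ law.

### 5.2. Cluster formation

Equation (12) requires $\epsilon_{F\downarrow}\ll E_M-E_P$. To cover the rest of the dilute metastable region, we let $p_F\to0$ at a fixed ratio $p_F/P^B_{Th}<1$. The molecule is then a slow field and must be kept in the theory. Its contact interactions have weight $\lambda$ and are irrelevant.

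Let $N$ be the size of the smallest cluster that is bound at the crossing. An operator in (6) may now contain $j$ molecule fields and $N-j$ polaron fields. Molecules are bosons and need no gradients, so $O^\dagger O$ has dimension $3N+2d_{N-j}$. The sea contains no real molecules, however, and each must be produced virtually at the cost (7).

A vertex that converts $i$ polarons into $i$ molecules has $2D\ge6i+2d_i$ and $F\ge i$, with $F-i$ even. There are three cases.

- For $i=1$ the leading vertex is (19), with $2D=8$ and $F=3$. Its weight is $\lambda^7$. A vertex with $F=5$ and no gradient has weight $\lambda^9$.
- For $i=2$, two polarons in a $p$ wave give two molecules and two holes at opposite points of the Fermi surface. Here $2D=14$ and $F=2$, so the weight is $\lambda^{10}$.
- For $i\ge3$ we have $d_i\ge i-1$, so the power of $\lambda$ is at least $10i-9\ge7i$.

Spectator fields, and majority legs attached to $O$ itself, only add powers. It is thus cheapest to make molecules in pairs. The cost of $j$ molecules is $\lambda^{5j}$ for even $j$ and $\lambda^{5j+2}$ for odd $j$. Since $K$ is positive semidefinite, terms mixing different $j$ are bounded by the diagonal ones. We find $\mathcal R\propto p_F^{\theta'}$, where

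$$\theta'=3N+\min_{0\le j\le N}\big[2d_{N-j}+5j+2\,(j\bmod2)\big].$$

Adding a polaron to shell $s$ increases $2d$ by $2s$. This is less than 5 for the first ten polarons and greater than 5 for all later ones. Therefore

$$\theta'=\begin{cases}3N+2d_N, & N\le11,\\[2pt] 8N-20+(N\bmod2), & N\ge12.\end{cases} \tag{26}$$

For small clusters the exponent of (12) is unchanged. For large ones it grows only linearly with $N$, because about ten impurities arrive as polarons and the others avoid Pauli blocking by arriving as virtual molecules.

### 5.3. Decay rates experiment

A polaron sea can be prepared on the stable side and ramped into the window, as proposed in [7]. The slope of $\ln\mathcal R$ against $\ln p_F$, measured at early times, then gives $\theta$ and hence $N_c$. This is a quantum counterpart of the nucleation theorem of classical kinetics [22]. For a closed shell, the temperature dependence in (10) provides a check with no further parameter. If $N_c$ is large the decay will be too slow to observe.

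Our results also show when the threshold $P^B_{Th}$ is visible. Beyond it, at a fixed ratio $p_F/P^B_{Th}$, equation (22) gives $\mathcal R^B\propto p_F^{12}$. The background from cluster formation scales as $p_F^8$ if $N=2$, and with a power of at least 13 if $N\ge3$. The threshold therefore dominates the initial decay in the dilute limit precisely when no two-impurity cluster is bound at the crossing. By (18) this is the case for a narrow resonance. The onset (24) then measures the same constant $c_M$ as the lifetime of a molecule at rest.

## 6. Conclusions

We have extended the description of the metastable polaron Fermi sea from its boundary to its lifetime. Throughout the metastable window the sea decays by forming the smallest bound cluster of impurities. At low density the rate is a power of the polaron Fermi momentum, with an integer exponent fixed by the size of that cluster. The exponent diverges at the phase separation point, and for large clusters it is reduced by virtual molecules near the polaron–molecule crossing. At the boundary itself, single polarons decay with threshold exponent $7/2$, and the pair mode grows as the cube of the distance from threshold.

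The cluster size for a broad resonance, and the prefactor $C$, remain to be computed. So does the rate at polaron densities comparable with the majority density, where our expansion does not apply.
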